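\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{noname}{}[section]

\title{\bf\Large Detecting induced subdivisions of subcubic graphs: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, we determine all subcubic graphs $H$ of girth at least $5$, forests included, for which an induced subdivision of $H$ can be detected in polynomial time. Without the girth condition, we show that up to subdividing edges only finitely many connected subcubic graphs admit such an algorithm. We also show that the problem is NP-complete for every $3$-connected planar graph other than $K_4$, the prism and the cube.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph $G$ \emph{contains} $S$ if some induced subgraph of $G$ is isomorphic to $S$. A \emph{subdivision} of $H$ arises by replacing each edge of $H$ with a path of positive length. For a fixed graph $H$, the problem \emph{$H$-ISC} asks whether an input graph on $n$ vertices contains a subdivision of $H$. A graph is \emph{subcubic} if its maximum degree is at most $3$, and a \emph{branch vertex} is a vertex of degree at least $3$. Forests have infinite girth. The \emph{prism} is the complement of the $6$-cycle. A \emph{theta} is the union of three internally disjoint paths between two vertices; we allow one of them to be an edge.

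L\'ev\^eque, Lin, Maffray and Trotignon \cite{LLMT09} began the systematic study of $H$-ISC and proved that it is NP-complete for $K_5$. Polynomial algorithms have been found case by case: for $K_{2,3}$ \cite{CS10}, the net \cite{CST13}, $K_4$ \cite{Le19}, and disjoint unions of triangles \cite{NSS24}. All these graphs are subcubic, and both \cite{CST13} and \cite{Le19} ask whether every subcubic graph gives a polynomial problem. Aboulker, Bonnet, Picavet and Trotignon \cite{ABPT25} found a non-planar subcubic graph on $66$ vertices for which the problem is NP-complete. They conjectured that, for subcubic $H$, it is polynomial exactly when $H$ is planar.

We show that the boundary lies elsewhere, and we locate it exactly when $H$ has no short cycle. A \emph{pivot} of a graph is a vertex that belongs to every cycle and to every path between two distinct branch vertices. We call a problem \emph{intractable} if a polynomial algorithm for it would imply $\mathrm{FPT}=\mathrm{W}[1]$, and an algorithm with running time $n^{o(\log n)}$ would refute the Exponential Time Hypothesis (ETH). Our main result is the following:

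\begin{noname} \label{dichotomy}
Let $H$ be a subcubic graph of girth at least $5$. If $H$ has a pivot, then $H$-ISC can be solved in polynomial time. Otherwise $H$-ISC is intractable.
\end{noname}

The second half holds without any bound on the degrees of $H$. For example, the problem is intractable for the subcubic tree on ten vertices whose four branch vertices form a path. With short cycles allowed, the tractable connected subcubic graphs still have only finitely many possible shapes:

\begin{noname} \label{finite}
If $H$ is subcubic and some component of $H$ has more than $30$ branch vertices, then $H$-ISC is intractable.
\end{noname}

Under connectivity assumptions we obtain NP-completeness, and no bound on the degrees is needed:

\begin{noname} \label{npc}
$H$-ISC is NP-complete in each of the following cases:
\begin{enumerate}[(a)]
\item $H$ is $3$-connected and planar, and is not $K_4$, the prism or the cube.
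\item $H$ is $2$-connected, has girth at least $5$, and is neither a cycle nor a theta.
\end{enumerate}
\end{noname}

Cycles and thetas have a pivot and give polynomial problems, so (b) is again a dichotomy. By (a), the conjecture of \cite{ABPT25} fails unless $\mathrm{P}=\mathrm{NP}$, and Le's theorem on $K_4$ can extend to at most two other polyhedra.

The algorithmic half of \ref{dichotomy} is a standard use of the three-in-a-tree algorithm, as in \cite{CS10,LLMT09,CS20}. Our contribution is the proof that it covers all tractable cases. The reduction combines ideas from several places. Forcing induced paths to make consistent choices by joining incompatible choices goes back to Bienstock \cite{B91}, and complete bipartite variable gadgets appear in \cite{ABPT25}. Vertices that cut many parallel paths at once come from the graphs of Pohoata \cite{P14} and Davies \cite{D22}. The nested order of Section \ref{S:4} resembles the lower bound construction of Bonamy et al.\ \cite{BBD24}. The closest result in spirit is that of Bonnet and Chang \cite{BC26}, who proved that the stable set problem is NP-hard in graphs with no $5\times 5$ grid as an induced minor.

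\section{Preliminaries}

For $X\subseteq V(G)$, we write $G\setminus X$ for the graph obtained by deleting $X$. Paths and cycles are induced only when we say so. A \emph{hole} is an induced cycle of length at least $4$. Two disjoint sets of vertices are \emph{anticomplete} if no edge joins them. The edges of a graph are partitioned into \emph{threads}. A thread is either a path whose interior vertices have degree $2$ and whose ends do not, or a cycle with at most one branch vertex. Up to isomorphism, a subdivision of $H$ is determined by the new lengths of the threads of $H$.

Chudnovsky and Seymour \cite{CS10} showed how to decide in time $O(n^4)$ whether three given vertices lie in an induced tree. This gives the following.

\begin{noname} \label{algorithm}
For every graph $H$ with a pivot of degree at most $3$, there is an algorithm with the following specifications:
\begin{itemize}
\item \emph{\bf Input}: A graph $G$.
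\item \emph{\bf Output}: Whether $G$ contains a subdivision of $H$.
\item \emph{\bf Running time}: $O(n^{|V(H)|+6})$.
\end{itemize}
\end{noname}

\begin{proof}
Let $c$ be the pivot and let $u_1,\ldots,u_d$ be its neighbors, where $d\leq 3$. If a thread has an end of degree $1$, then any lengthening of it can be undone by deleting vertices at that end. Every other thread contains $c$, and hence an edge incident with $c$. So it suffices to look for a subdivision in which only edges incident with $c$ are subdivided. If $d\leq 1$, we just look for $H$ by brute force.

Let $d\geq 2$. Enumerate all isomorphisms $f$ from $H\setminus c$ to an induced subgraph $F$ of $G$. For each, enumerate all choices of $y_1,\ldots,y_d\notin V(F)$, not necessarily distinct, such that the edges between these vertices and $F$ are exactly $y_1f(u_1),\ldots,y_df(u_d)$. Delete $F$ and all its neighbors except $y_1,\ldots,y_d$. For each $a\leq d$, add a new vertex $z_a$ adjacent only to $y_a$. Test whether some induced tree contains $z_1,\ldots,z_d$; for $d=2$ this is a connectivity test.

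A minimal such tree has exactly $z_1,\ldots,z_d$ as its leaves, so it is a subdivision of $K_{1,d}$. Replacing each $z_a$ by $f(u_a)$ and adding $F$ gives an induced subdivision of $H$. Conversely, every subdivision of the required kind yields such a tree for one of the $O(n^{|V(H)|+2})$ choices.
\end{proof}

A \emph{constraint system} consists of variables $1,\ldots,k$, a finite domain $D$, and constraints $C_1,\ldots,C_m$ with $m\geq 1$. Each $C_t$ has a \emph{scope} $X_t$ of at most three variables and a list of \emph{allowed} maps $X_t\to D$. A \emph{solution} is a map $\alpha:\{1,\ldots,k\}\to D$ whose restriction to each $X_t$ is allowed by $C_t$. The hardness statements in \ref{dichotomy} and \ref{finite} both follow from one reduction.

\begin{noname} \label{reduction}
For every graph $H$, there is an algorithm with the following specifications:
\begin{itemize}
\item \emph{\bf Input}: A constraint system.
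\item \emph{\bf Output}: A graph $G$ that contains a subdivision of $H$ if the system has a solution. If the system has no solution, then:
  \begin{itemize}
  \item every non-empty induced subgraph of $G$ of girth at least $5$ has a pivot, and
  \item every connected subcubic induced subgraph of $G$ has at most $30$ branch vertices.
  \end{itemize}
\item \emph{\bf Running time}: $(2^k m|D|)^{O(1)}$.
\end{itemize}
\end{noname}

\begin{proof}[Proof of \ref{dichotomy} and \ref{finite} by \ref{reduction}]
The first half of \ref{dichotomy} is given by \ref{algorithm}. If a subdivision of $H$ has a pivot, then so does $H$: a pivot inside a subdivided edge can be replaced by an end of that edge. Moreover, subdividing does not decrease the girth and does not change the branch vertices. So let $H$ have girth at least $5$ and no pivot, or let $H$ be as in \ref{finite}. Then the graph $G$ of \ref{reduction} contains a subdivision of $H$ if and only if the system has a solution.

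The existence of a clique of size $k\geq 2$ in a graph $F$ is expressed by a system with $D=V(F)$ and one constraint for each pair of variables. A polynomial algorithm for $H$-ISC would therefore decide it in time $(2^k|V(F)|)^{O(1)}$. The clique problem is W[1]-complete \cite{DF95}, so we would have $\mathrm{FPT}=\mathrm{W}[1]$.

Next, take an instance of 3-SAT with $\nu$ Boolean variables and split them into $k=\lceil\sqrt{\nu}\rceil$ groups of size at most $k$. View each group as one variable with domain $\{0,1\}^k$. For each set of at most three groups, one constraint says that all clauses within these groups are satisfied. Then $G$ is built in time $2^{O(k)}$. An $n^{o(\log n)}$ algorithm for $H$-ISC would solve 3-SAT in time $2^{o(\nu)}$, which contradicts ETH \cite{IP01}.
\end{proof}

We build the graph $G$ in Section \ref{S:3} and prove \ref{reduction} in Section \ref{S:4}. Section \ref{S:5} proves \ref{npc}, mainly by the same construction with the variables in another order.

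\section{Wires and hubs} \label{S:3}

Fix $H$, a constraint system, and a word $W$ over $\{1,\ldots,k\}$ in which every letter occurs. Let $\omega_1\cdots\omega_L$ be the concatenation of $2m$ copies of $W$. We shall replace each edge of $H$ by a gadget that reads the variables in this order. While reading copy $2t-1$ it memorizes the scope of $C_t$, and while reading copy $2t$ it forgets it.

Formally, put $M_0=\emptyset$ and, for $1\leq p\leq L$,
\[
M_p=\begin{cases}
M_{p-1}\cup(\{\omega_p\}\cap X_t) & \text{if $p$ is in copy $2t-1$ of $W$,}\\
M_{p-1}\setminus\{\omega_p\} & \text{if $p$ is in copy $2t$ of $W$.}
\end{cases}
\]
Thus $M_p=X_t$ at the end of copy $2t-1$, and $M_p=\emptyset$ at the end of copy $2t$. Let $N_p=M_{p-1}\cup\{\omega_p\}$, and note that also $N_p=M_p\cup\{\omega_p\}$. A \emph{state at time $p$} is a map $M_p\to D$, which must be allowed by $C_t$ if $p$ is the end of copy $2t-1$. A \emph{wire} from $u$ to $v$ is the following graph:
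\begin{itemize}
\item For each time $p\in\{0,\ldots,L\}$ and each state at time $p$, there is a \emph{state vertex}. The unique state vertices at times $0$ and $L$ are $u$ and $v$.
\item For each \emph{step} $p\in\{1,\ldots,L\}$ and each state vertex at time $p-1$ or $p$, there is a \emph{gate} of step $p$, adjacent to that state vertex.
\item For each step $p$ and each map $\gamma:N_p\to D$ whose restrictions to $M_{p-1}$ and $M_p$ are states at times $p-1$ and $p$, there is a \emph{cell}, which is a path on three new vertices. Its first vertex is adjacent to the gate of step $p$ for the former state. Its last vertex is adjacent to the gate of step $p$ for the latter state.
\end{itemize}
The gates and cells of step $p$ have \emph{variable} $\omega_p$, and the cell of $\gamma$ has \emph{value} $\gamma(\omega_p)$. The vertices of a cell inherit its variable and value. The map $\gamma$ is determined by its value together with either of its two restrictions. Hence \emph{cells attached to the same gate have distinct values}. Also, each cell vertex is adjacent to at most one gate.

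The graph $G(W)$ is obtained from $H$ by replacing each edge with a wire between its ends, and then joining every two cell vertices that have the same variable and different values, whether or not they are in the same wire. We call these last edges \emph{cross edges}. Each wire has $O(L|D|^4)$ vertices.

A path is \emph{monotone} if it uses only edges of one wire, all in the direction of increasing time or all in the opposite direction. We shall repeatedly use the following immediate fact:
\begin{itemize}
\item[$(*)$] A path without cross edges is monotone, unless its interior contains a vertex of $H$ or a gate whose two neighbors on the path are cell vertices.
\end{itemize}

Let $S$ be an induced subgraph of $G(W)$. The \emph{core} $Q_i$ is the set of cell vertices of $S$ with variable $i$. The variable $i$ and its core are \emph{mixed} if at least two values occur in $Q_i$, and \emph{pure} otherwise. The ends of a cross edge of $S$ lie in one mixed core, and so do any two cell vertices of $S$ adjacent to the same gate. Consequently, every branch vertex of $S$ is a vertex of $H$, a vertex of a mixed core, or a gate with at least two neighbors in a mixed core.

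\begin{noname} \label{pure}
If the system has a solution, then $G(W)$ contains a subdivision of $H$. If it has no solution and all variables are pure in $S$, then $S$ is a forest with at most one branch vertex in each component.
\end{noname}

\begin{proof}
Let $\alpha$ be a solution. In each wire, take the monotone path through the states $\alpha|_{M_p}$ and the cells of the maps $\alpha|_{N_p}$. No cross edge joins two of the chosen vertices. So these paths, together with $V(H)$, induce a subdivision of $H$.

Now suppose that all variables are pure in $S$. Choose a map $\alpha$ such that every vertex of $Q_i$ has value $\alpha(i)$, for all $i$. Suppose that $S$ has a monotone path between the two ends of a wire. By induction on $p$, its state at time $p$ is $\alpha|_{M_p}$. Taking $p$ at the end of each odd copy of $W$ shows that $\alpha$ is a solution. Hence, if there is no solution, $S$ has no such path. By $(*)$, it then has no cycle and no path between two vertices of $H$. Only vertices of $H$ can be branch vertices of $S$, and the result follows.
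\end{proof}

The next two statements show that a sparse induced subgraph can make little use of a mixed variable.

\begin{noname} \label{hub}
Suppose that $S$ has girth at least $5$. Then each gate of $S$ is adjacent to at most one cell vertex of $S$. Each mixed core $Q_i$ has a vertex $h_i$ such that every other vertex of $Q_i$ is adjacent to $h_i$ and has at most one further neighbor in $S$, which is a gate.
\end{noname}

\begin{proof}
A gate and two adjacent cell vertices would form a triangle, and any two cell vertices attached to a gate are adjacent. This gives the first claim. Since $S$ has no triangle, exactly two values occur in $Q_i$. Since $S$ has no $4$-cycle, one of them occurs on a single vertex $h_i$. This vertex is adjacent to all other vertices of $Q_i$, so these are pairwise non-adjacent. Outside $Q_i$, each of them can be adjacent only to its gate.
\end{proof}

We call $h_i$ the \emph{hub} of $i$. In the situation of \ref{hub}, every branch vertex of $S$ is a hub or a vertex of $H$.

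\begin{noname} \label{small core}
Suppose that $S$ is subcubic and $i$ is mixed. Then $Q_i$ is connected, and at most four gates of $S$ have a neighbor in $Q_i$. The core and these gates together contain at most six branch vertices of $S$.
\end{noname}

\begin{proof}
Partition $Q_i$ into classes by value. Each class $A$ is complete to $Q_i\setminus A$, so $Q_i$ is connected and $|Q_i\setminus A|\leq 3$. As there are at least two classes, each has size at most $3$, and $|Q_i|\leq 6$.

If $|Q_i|\leq 4$, then at most four gates have a neighbor in $Q_i$, and at most two gates have more than one. This gives both bounds. Suppose that $|Q_i|\geq 5$. A vertex of $Q_i$ adjacent to a gate of $S$ lies in a class $A$ with $|Q_i\setminus A|\leq 2$, and at most one class has this property. So at most three gates have a neighbor in $Q_i$. Each has just one such neighbor, and is therefore not a branch vertex.
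\end{proof}

\section{Proof of \ref{reduction}} \label{S:4}

Start with the one-letter word $k$. For $i=k-1,\ldots,1$ in turn, insert the letter $i$ between every two consecutive letters and at both ends. Let $W$ be the resulting word, which has length $2^k-1$. For $k=3$ it is $1213121$. The algorithm outputs $G=G(W)$, within the stated time. For every $i$, the word $\omega$ has the following property:
\begin{itemize}
\item[$(**)$] The letter $i$ occurs between any two occurrences of letters greater than $i$. It also occurs before the first such occurrence and after the last.
\end{itemize}

By \ref{pure}, we may assume that the system has no solution, and we need only consider induced subgraphs $S$ in which some variable is mixed. Let $i$ be the least mixed variable. A \emph{site} is a mixed core other than $Q_i$, or a set $\{v\}$ with $v\in V(H)\cap V(S)$. Every core that is a site has a variable greater than $i$. Since every wire has a step with variable $i$, property $(**)$ gives the following.

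\begin{enumerate}[(1),leftmargin=*]
\item \label{monotone} \emph{Let $P$ be a monotone path of $S$ of positive length. Suppose that both ends of $P$ belong to sites, and that they are not cell vertices of the same step. Then $P$ meets $Q_i$.}

\item \label{one site} \emph{Each component of $S\setminus Q_i$ meets at most one site.}

Otherwise, let $P$ be a shortest path of $S\setminus Q_i$ between two distinct sites. No interior vertex of $P$ is in a site, so no two vertices of $P$ lie in the same mixed core. Hence $P$ has no cross edge, and no gate of $P$ has two cell vertices as its neighbors on $P$. By $(*)$, the path $P$ is monotone. Its ends are not cell vertices of the same step, because distinct cores have distinct variables. This contradicts \ref{monotone}.

\item \emph{If $S$ has girth at least $5$, then $h_i$ is a pivot of $S$.}

Let $R$ be a cycle, or a path between two distinct branch vertices, and suppose that $R$ avoids $h_i$. By \ref{hub}, the other vertices of $Q_i$ are not branch vertices and have degree at most $1$ in $S\setminus h_i$. So $R$ avoids $Q_i$.

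If $R$ is a path, each of its ends is a hub or a vertex of $H$. The two ends then lie in distinct sites, contrary to \ref{one site}. So $R$ is a cycle. Recall that no gate has two cell neighbors in $S$. If $R$ has no cross edge, then by $(*)$ it includes a monotone path between the two ends of a wire, contrary to \ref{monotone}.

Therefore $R$ has a cross edge. By \ref{hub}, this edge is $h_jt$ for some mixed $j\neq i$ and some $t\in Q_j$. After $h_j$ and $t$, the cycle continues to the gate of $t$ and then to a state vertex. Follow it from $t$ in this direction until it next meets a site, which happens at the latest at $h_j$. By $(*)$, the path that we have followed is monotone, and it has left the step of $t$. This again contradicts \ref{monotone}.

\item \emph{If $S$ is connected and subcubic, then it has at most $30$ branch vertices.}

By \ref{small core}, the graph $S\setminus Q_i$ has at most four components, and at most six branch vertices of $S$ are in $Q_i$ or are gates adjacent to $Q_i$. Every other branch vertex is in a site or is a gate adjacent to a core that is a site. By \ref{one site} and \ref{small core}, each component of $S\setminus Q_i$ contains at most six of these. The total is at most $6+4\cdot 6=30$.
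\end{enumerate}

This proves \ref{reduction}. \qed

\section{Proof of \ref{npc}} \label{S:5}

The problem $H$-ISC is clearly in NP. In \ref{three on a cycle} and \ref{cubic} we reduce from 3-SAT, viewed as a constraint system with $D=\{0,1\}$. We now take
\[
W=1\,2\cdots k\,k\cdots 2\,1,
\]
so that $G(W)$ has polynomial size. Give \emph{position} $j$ to the gates and cell vertices with variable $j$. A state vertex between steps with variables $j$ and $j+1$, in either order, has position $j+\frac12$. A state vertex between two steps with variable $k$ has position $k+\frac12$. All remaining state vertices, including those of $H$, have position $\frac12$. The positions of adjacent vertices differ by at most $\frac12$, and every path from a position below $j$ to a position above $j$ uses a cell vertex with variable $j$.

\begin{noname} \label{three on a cycle}
If $H$ has girth at least $5$ and some cycle of $H$ contains three branch vertices, then $H$-ISC is NP-complete.
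\end{noname}

\begin{proof}
Suppose that the formula is unsatisfiable. Let $S$ be an induced subgraph of $G(W)$ of girth at least $5$, and let $R$ be a cycle of $S$. By \ref{pure}, it is enough to show that $R$ contains at most two branch vertices of $S$. Again by \ref{pure}, there is a least mixed variable $i$.

If $j$ is mixed, then by \ref{hub} every path of $S$ from a position below $j$ to a position above $j$ contains $h_j$. So $R$ contains at most two hubs, since the middle one of three would separate the other two. This suffices unless $R$ contains a vertex $v$ of $H$. In that case, follow $R$ from $v$ in either direction. As the variables below $i$ are pure, we reach $Q_i$ without meeting another branch vertex. We are then at $h_i$, or we reach it by the next edge. So $v$ and $h_i$ are the only possible branch vertices on $R$.
\end{proof}

\begin{noname} \label{cubic}
If $H$ is cubic, $3$-connected and planar, and is not $K_4$, the prism or the cube, then $H$-ISC is NP-complete.
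\end{noname}

\begin{proof}
Call two cell vertices \emph{mates} if they are adjacent to the same gate. As $|D|=2$, each vertex has at most one mate, and only ends of cells have mates. Let $G'$ be obtained from $G(W)$ by deleting the cross edges between mates. Statement \ref{pure} and the description of branch vertices preceding it hold for $G'$, with the same proofs.

Suppose that the formula is unsatisfiable and that $G'$ has an induced subgraph $S$ that is a subdivision of $H$. Then $S$ is planar, $2$-connected and subcubic. Every edge cut of $S$ with branch vertices on both sides has at least three edges.

For a mixed variable $j$, its \emph{column} is the set of vertices of $S$ at position $j$. A \emph{leg} is an edge of $S$ leaving the column. Let $\ell$ be the number of legs and $\beta$ the number of branch vertices in the column. We claim that one of the following holds:
\begin{enumerate}[(i)]
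\item $\ell\leq 2$ and $\beta\leq 7$;
\item $\ell=3$ and $\beta\leq 3$;
\item $\ell=\beta=4$, and the branch vertices of the column induce a $4$-cycle.
\end{enumerate}
Let $A$ and $B$ be the two value classes of $Q_j$, with $a=|A|\leq b=|B|$. Each vertex of $A$ is adjacent to all of $B$ except possibly its mate, so $b\leq 4$. Each gate of the column has at most one leg. It has at least one neighbor in $Q_j$, because $S$ has minimum degree $2$, and at most one in each of $A$ and $B$. In particular, a gate that is a branch vertex has a leg, so $\beta\leq a+b+\ell$. In the cases below, ``gate'' means a gate of the column.

\begin{itemize}[leftmargin=*]
\item Case 1: $b=4$.

Each vertex of $A$ has its mate in $B$, is adjacent to the other three vertices of $B$, and has no further neighbor. So gates are attached only to the $4-a$ vertices of $B$ with no mate in $A$, and no gate is a branch vertex. If $a=1$, then the mate of the vertex in $A$ has degree at most $1$, which is impossible. If $a=4$, then $Q_j$ induces $K_{4,4}$ minus a perfect matching, so $S$ and $H$ are the cube, a contradiction. Otherwise (i) holds.

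\item Case 2: $b=3$.

A vertex of $A$ adjacent to a gate must have its mate in $B$. So every gate has a neighbor in $B$, and $\ell\leq 3$.

Suppose that $\ell\leq 2$ and (i) fails. Then $a=3$ and all six vertices of $Q_j$ have degree $3$. A middle vertex of a cell has no mate, so if it is in $Q_j$, then its three neighbors all lie in the opposite class. Hence the third neighbor of each vertex with a mate in $Q_j$ is its gate. Thus every missing edge between $A$ and $B$ is replaced by a path through a gate. This gives a subdivision of $K_{3,3}$ as a subgraph of $S$, a contradiction.

Suppose that $\ell=3$. Then each $f\in B$ is an end of a cell and is adjacent to its own gate $g_f$, which has a leg. The rest of $S$ outside the column is connected, since each of its components receives at least two of the three legs. Each vertex of $A$ has a neighbor in each of the three sets $\{f,g_f\}$. So $a\geq 2$ would give a $K_{3,3}$ minor, and therefore $a=1$. The vertex of $A$ has no mate in $B$, as that mate would have degree $1$. Hence $\beta=1$ and (ii) holds.

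\item Case 3: $b\leq 2$.

There are at most four gates, and if $\ell\leq 2$ then (i) holds. If there are four gates, then each has exactly one neighbor in $Q_j$, and hence a leg. There are then no mates in $Q_j$, and (iii) holds.

It remains to consider three gates, all with legs. If $a=1$, then there are no mates in $Q_j$ and $\beta=1$. Let $a=2$. If some gate has two neighbors in $Q_j$, then these have degree $2$, and the branch vertices are that gate and the other two vertices of $Q_j$. Otherwise there are no mates in $Q_j$. The three vertices of $Q_j$ adjacent to gates then have degree $3$, and the fourth has degree $2$. In each case (ii) holds.
\end{itemize}

This proves the claim. By \ref{pure} there is a least mixed variable $i$. Since $S$ has minimum degree $2$, each edge of $S$ at a vertex of $H$ extends, through the pure variables below $i$, to a leg of the column of $i$. Distinct edges lead to distinct legs, and there are at most four legs. So $S$ has at most one branch vertex at position $\frac12$. All its other branch vertices are in columns of mixed variables.

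Call a position \emph{active} if it contains a branch vertex. If three positions were active, the middle one would be a column with at least three legs on each side, contrary to the claim. If just one position is active, then $|V(H)|\leq 7$. If two are active, then each active column has at least three legs. In that case $|V(H)|\leq 8$, with equality only if both positions are columns satisfying (iii).

The only cubic $3$-connected planar graphs on at most seven vertices are $K_4$ and the prism. So $H$ has eight vertices and is covered by two disjoint $4$-cycles. The number of edges between these cycles is even and at least $3$, so they form a perfect matching. The only planar graph of this form is the cube, a contradiction.
\end{proof}

For vertices of larger degree we use the following theorem from \cite{LLMT09}: given a subcubic graph $F$ and two non-adjacent vertices $x,y$ of degree $2$, it is NP-complete to decide whether some hole of $F$ contains both.

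\begin{noname} \label{large degree}
Suppose that $H$ is $3$-connected and not cubic, or that $H$ is the union of at least four internally disjoint paths between two vertices. Then $H$-ISC is NP-complete.
\end{noname}

\begin{proof}
Let $(F,x,y)$ be as above. Split $x$ into two vertices of degree $1$, the \emph{left ports}, and split $y$ likewise into two \emph{right ports}. The resulting graph $F'$ has two anticomplete induced paths from left ports to right ports if and only if $F$ has a hole through $x$ and $y$.

Place $|V(H)|+1$ copies of $F'$ in a row, and match the right ports of each copy to the left ports of the next. Choose a vertex $u$ of $H$ of degree at least $4$ and two of its neighbors $v_1,v_2$. Delete the edges $uv_1$ and $uv_2$, join $u$ to both left ports of the first copy, and match $v_1,v_2$ to the right ports of the last copy. Call this graph $G$. If the hole exists, then $G$ contains a subdivision of $H$.

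Suppose that there is no such hole, but that $G$ has an induced subgraph $S$ that is a subdivision of $H$. The graphs $G$, $H$ and $S$ have the same number of vertices of each degree at least $4$. Hence $S$ contains $u$ and all its neighbors in $G$. Some copy of $F'$ contains no branch vertex of $S$. In the graph that $S$ induces on this copy, a component containing both a left port and a right port is a path between them. So there is at most one such component.

Let $U$ consist of the vertices of $S$ in earlier copies and the components in this copy that contain a left port, with any right port of this copy removed. At most one edge of $S\setminus u$ leaves $U$. Also, $u$ has two neighbors in $U$ and at least two neighbors outside $U$.

However, any two disjoint pairs of neighbors of $u$ are joined by two edge-disjoint paths in $S\setminus u$. If $H$ is $3$-connected, this follows from Menger's theorem, because deleting a vertex of $H$ leaves a $2$-connected graph. In the other case, $S\setminus u$ is a subdivided star and the assertion is clear. This is a contradiction.
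\end{proof}

Part (a) of \ref{npc} follows from \ref{cubic} and \ref{large degree}. For (b), suppose first that $H$ has at least three branch vertices. Since $H$ is $2$-connected, some cycle contains three of them, and \ref{three on a cycle} applies. Otherwise $H$ is the union of at least four internally disjoint paths between two vertices, and \ref{large degree} applies. \qed

\section{Conclusion}

For subcubic patterns of girth at least $5$, a single three-in-a-tree computation, after guessing a bounded number of vertices, accounts for every polynomial case unless $\mathrm{FPT}=\mathrm{W}[1]$. The girth condition matters. The net and $K_4$ have no pivot and give polynomial problems \cite{CST13,Le19}, whereas by \ref{three on a cycle} each of their subdivisions of girth at least $5$ gives an NP-complete problem.

Our results do not classify all graphs $H$. Among graphs of girth at least $5$, the undecided ones all have a pivot, but none of degree at most $3$. Among connected subcubic graphs, the undecided ones have a triangle or a $4$-cycle and at most $30$ branch vertices. Among polyhedra exactly two cases remain, and our construction contains subdivisions of both even when the formula is unsatisfiable.

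\medskip
\noindent\textbf{Open question.} Is $H$-ISC solvable in polynomial time when $H$ is the prism, or when $H$ is the cube?

\begin{thebibliography}{99}

\bibitem{ABPT25} P. Aboulker, \'E. Bonnet, T. Picavet and N. Trotignon. Induced disjoint paths without an induced minor. arXiv:2502.05289, 2025.

\bibitem{B91} D. Bienstock. On the complexity of testing for odd holes and induced odd paths. \emph{Discrete Math.}, 90:85--92, 1991.

\bibitem{BBD24} M. Bonamy, \'E. Bonnet, H. D\'epr\'es, L. Esperet, C. Geniet, C. Hilaire, S. Thomass\'e and A. Wesolek. Sparse graphs with bounded induced cycle packing number have logarithmic treewidth. \emph{J. Combin. Theory Ser. B}, 167, 2024.

\bibitem{BC26} \'E. Bonnet and Y. Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285, 2026.

\bibitem{CS10} M. Chudnovsky and P. Seymour. The three-in-a-tree problem. \emph{Combinatorica}, 30:387--417, 2010.

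\bibitem{CST13} M. Chudnovsky, P. Seymour and N. Trotignon. Detecting an induced net subdivision. \emph{J. Combin. Theory Ser. B}, 103:630--641, 2013.

\bibitem{CS20} L. Cook and P. Seymour. Detecting a long even hole. arXiv:2009.05691, 2020.

\bibitem{D22} J. Davies. Contribution to the workshop \emph{Graph Theory}. Oberwolfach Report 1/2022.

\bibitem{DF95} R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.}, 141:109--131, 1995.

\bibitem{IP01} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.}, 62:367--375, 2001.

\bibitem{Le19} N. K. Le. Detecting an induced subdivision of $K_4$. \emph{J. Graph Theory}, 90, 2019. arXiv:1703.04637.

\bibitem{LLMT09} B. L\'ev\^eque, D. Y. Lin, F. Maffray and N. Trotignon. Detecting induced subgraphs. \emph{Discrete Appl. Math.}, 157:3540--3551, 2009.

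\bibitem{NSS24} T. Nguyen, A. Scott and P. Seymour. Induced paths in graphs without anticomplete cycles. \emph{J. Combin. Theory Ser. B}, 164, 2024.

\bibitem{P14} A. C. Pohoata. \emph{Unavoidable induced subgraphs of large graphs}. Senior thesis, Princeton University, 2014.

\end{thebibliography}

\end{document}
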